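# The exact depth needed for optimal ReLU approximation of piecewise smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Voigtlaender determined, up to logarithmic factors, how many weights and layers a ReLU network needs to approximate piecewise $C^\beta$ functions of $d$ variables. We determine the depth exactly. Let $\beta\ge 2d-1$ and write $\beta=2k(d-1)+t$ with $k$ an integer and $0\le t<2(d-1)$. The optimal $L^2$ rate requires exactly $2k+1$ hidden layers if $t<1$, and exactly $2k+2$ otherwise. In the plane this number is $\lfloor\beta\rfloor+1$. For all $0<p<\infty$ we also find the $L^p$ error up to constant factors, at every depth $L\ge3$ for smooth functions and at every even depth $L\ge4$ for piecewise smooth functions.

## 1. Introduction

### 1.1 Setting

The *depth* of a network is its number of hidden layers, which is one less than the number of layers in [PV]. Let $\Sigma_{L,M}$ be the set of functions realized by ReLU networks of depth $L$ with at most $M$ nonzero real weights, biases included. For a class $\mathcal C$ of functions on $[0,1]^d$, put
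$$E_{L,M}(\mathcal C)_p=\sup_{f\in\mathcal C}\ \inf_{F\in\Sigma_{L,M}}\|f-F\|_{L^p([0,1]^d)} .$$

We use the classes of [PV], translated to $[0,1]^d$. Fix $B>0$ and $r_0\in\mathbb N$, and write $r=\lceil\beta\rceil-1$.

* $\mathcal F_d^\beta$ is the Hölder ball. Derivatives of order at most $r$ are bounded by $B$, and those of order $r$ are $(\beta-r)$-Hölder with constant $B$.
* For $d\ge2$, put $n=d-1$ and $s=\beta/n$. A *horizon function* is, up to a permutation of coordinates, $\mathbf 1[y\ge \frac12+\gamma(x)]$ with $(x,y)\in[0,1]^n\times[0,1]$ and $\gamma\in\mathcal F_n^\beta$.
* $\mathcal E_p^\beta$ consists of the products $g\mathbf 1_K$, where $g\in\mathcal F_d^{ds/p}$ and $\mathbf 1_K$ agrees with a horizon function on each $\ell^\infty$-ball of radius $2^{-r_0}$ in the cube.

Throughout, $M\ge2$. Implied constants depend on the fixed parameters, including $L$, but not on $M$ or the target function.

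### 1.2 The best previous results

The main theorem of Petersen and Voigtlaender [PV, Corollary 3.7] gives $E_{L,M}(\mathcal E^\beta_p)_p\lesssim M^{-s/p}$ with quantized weights. Their lower bound for quantized weights is $(M\log M)^{-s/p}$. For $p=2$ they use $O((1+\beta/d)\log(2+\beta))$ layers and show that $s/4$ layers are necessary.

*Weights.* At a sufficiently large constant depth, the logarithmic gap is now understood. The rate $(M\log M)^{-\beta/d}$ for $\mathcal F_d^\beta$ was obtained by Yarotsky [Y] for $d=\beta=1$, by Shen, Yang and Zhang [SYZ] for $\beta\le1$, and by Nagler [N] for all $\beta$. Nagler's theorem holds in the uniform norm, with bounded weights, at a depth depending on $\beta$ and $d$. VC-dimension arguments show that no fixed depth does better; see [Si] for such arguments in $L^p$.

*Depth.* Gribonval, Kutyniok, Nielsen and Voigtlaender [GKNV] proved that no nonzero $C_c^3$ function can be approximated at a rate $M^{-\alpha}$ with $\alpha>2\lceil L/2\rceil$. This forces depth about $s/2$ for $\mathcal E_2^\beta$. See [LWWZ] for a related bound in terms of width. To our knowledge, matching depth bounds were not known for either class at general smoothness. The recent construction of Kinn and Petersen [KP] for piecewise smooth functions still has the logarithmic factor in the depth.

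### 1.3 New results

**Theorem 1 (smooth functions).** Let $d\ge1$, $\beta>0$, $0<p<\infty$ and $L\ge3$. Then
$$E_{L,M}(\mathcal F_d^\beta)_p\asymp (M\log M)^{-\beta/d}+M^{-2\lceil L/2\rceil}.$$

**Theorem 2 (piecewise smooth functions).** Let $d\ge2$, $\beta>0$ and $s=\beta/(d-1)$.

(a) For $0<p<\infty$ and even $L\ge4$,
$$E_{L,M}(\mathcal E_p^\beta)_p\asymp (M\log M)^{-s/p}+M^{-L/\max(1,p)} .$$

(b) Put $s_L=L$ for even $L$, and $s_L=L-1+\frac1{d-1}$ for odd $L$. For every $L\ge4$ and $\delta>0$,
$$(M\log M)^{-s/2}+M^{-s_L/2}\ \lesssim\ E_{L,M}(\mathcal E_2^\beta)_2\ \lesssim\ (M\log M)^{-s/2}+M^{-s_L/2+\delta}.$$

All upper bounds are attained with weights of $O(\log M)$ bits, quantized as in [PV]. The lower bounds allow arbitrary real weights. Those in Theorems 1 and 2(b) hold for all $L\ge1$.

Call a depth *sufficient* if it attains the best rate available at any fixed depth, namely $(M\log M)^{-\beta/d}$ for $\mathcal F_d^\beta$ and $(M\log M)^{-s/p}$ for $\mathcal E_p^\beta$.

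**Corollary 3 (exact depth).**

1. If $\beta\ge2d$, the least sufficient depth for $\mathcal F_d^\beta$ in $L^p$ is $2\lfloor\beta/(2d)\rfloor+1$.
2. Let $\beta\ge2d-1$, and write $\beta=2k(d-1)+t$ with $k$ an integer and $0\le t<2(d-1)$. The least sufficient depth for $\mathcal E_2^\beta$ in $L^2$ is $2k+1$ if $t<1$, and $2k+2$ otherwise.

For smaller $\beta$, depths $3$ and $4$, respectively, are sufficient.

*Proof.* The lower bounds force $\beta/d<2\lceil L/2\rceil$ and $s<s_L$, respectively. In the stated ranges of $\beta$, these conditions imply $L\ge3$ and $L\ge4$, so the upper bounds show that they suffice. For smaller $\beta$ the conditions hold with $L=3$ and $L=4$. ∎

The lower bounds in Theorem 1 are known in substance, and we include their short proofs. The new parts are the upper bounds at these depths and the depth obstructions caused by the discontinuity. We do not determine the least depth for $\beta$ below the stated thresholds, or the odd-depth rates for $\mathcal E_p^\beta$ when $p\neq2$.

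## 2. Gated networks

For the upper bounds we may assume that $M$ is large and use $O(M)$ weights. We work on $\Omega=[0,1)^d$ with half-open intervals and cubes.

Call a number *short* if it lies in $2^{-a\lceil\log_2M\rceil}\mathbb Z\cap[-M^a,M^a]$. Here $a$ is a constant that may be enlarged a bounded number of times. Sums of polynomially many short numbers, and products of boundedly many, are short. To *round* a number of modulus $M^{O(1)}$ is to replace it by a short number within $M^{-C}$, where the constant $C$ is as large as needed.

A *gated network* is a layered network with affine output in which each hidden unit computes
$$V\cdot\mathbf 1[Z\ge0],$$
where $V$ and $Z$ are affine functions of the previous layer. ReLU, Heaviside and identity units are special cases. The *size* is the number of units plus the number of nonzero coefficients. We write $F\in\mathcal G(L,w)$ if $F$ is computed by a gated network of depth $L$ and size $O(w)$ with short coefficients.

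We use four elementary facts, always with short data.

**(G1)** Sizes add under sums. A scalar output can be carried through another layer at cost $O(1)$. Scalar networks of depths $L_1,L_2$ can be composed through an identity unit, which gives depth $L_1+L_2+1$ and additive size.

**(G2)** A piecewise affine function of one linear form, with $O(w)$ pieces and possibly discontinuous, lies in $\mathcal G(1,w)$.

**(G3)** Let $\phi$ be as in (G2), and let $X=X_1\times\dots\times X_d$, where each $X_i$ is a union of $O(w)$ intervals. Then $\mathbf 1_X\phi$ is a single second-layer unit in a network of size $O(w)$. Indeed, take $V=\phi$ and $Z=\sum_i\mathbf 1_{X_i}(x_i)-d$.

**(G4)** For $G\in\mathcal G(L,w)$ there is $G^\sharp\in\mathcal G(L,w)$ with
$$G^\sharp(c,cu)=c\,G(u)\qquad(c\ge0).$$
To obtain it, carry $c$ through identity units and replace each bias $b$ by $bc$. Thus this multiplication costs no depth.

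**Lemma 4.** Let $F\in\mathcal G(L,M)$, $0<p<\infty$ and $C>0$. There is a ReLU network $\tilde F$ of depth $L$ with $O(M)$ short weights such that $\|F-\tilde F\|_{L^p(\Omega)}\le M^{-C}$.

*Proof.* Replace each unit by
$$(K(Z+\delta)+V)_+-(K(Z+\delta))_+,$$
and absorb the subtraction into the next affine map. This multiplies the size by a constant. The new expression has modulus at most $|V|$. Hence all values $V$ and both outputs are bounded on $\Omega$ by some $M^b$, with $b$ independent of $K$ and $\delta$.

Choose $K\delta\ge M^b$. The replacement is then exact unless $-2\delta<Z<0$. So $\tilde F=F$ outside the set $Y$ on which some $Z$ of the original network lies in $(-2\delta,0)$.

For a fixed pattern of open and closed gates, each $Z$ is an affine function of the input with coefficients in $\theta\mathbb Z$, where $\theta^{-1}=M^{O(1)}$. Suppose $2\delta<\theta$. If such a function takes a value in $(-2\delta,0)$, it is nonconstant, so one of its partial derivatives has modulus at least $\theta$.

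Along a line, each layer cuts each existing interval into $O(M)$ intervals, possibly degenerate. The gate pattern is therefore constant on each of $M^{O(1)}$ intervals. Fubini's theorem, summed over units and coordinate directions, gives $|Y|\le\delta M^{O(1)}$. Now take $\delta^{-1}$ and $K$ to be sufficiently large powers of two of size $M^{O(1)}$. ∎

It therefore suffices to construct gated networks.

## 3. Upper bounds for smooth functions and for even depth

**Lemma 5.** Fix $r\ge0$ and $k\ge1$. Let $m=O(M)$ be a power of two, and suppose that
$$g\Big(\frac{a+u}{m}\Big)=\sum_{i=0}^r c_i(a)u^i\qquad(a=0,\dots,m-1,\quad 0\le u<1),$$
where the $c_i(a)$ are short and $|c_i(a)|\le\Lambda$ for $i\ge2$.

1. On $[0,1)$, $g$ is uniformly within $O(\Lambda m^{-2(k-1)})$ of a function in $\mathcal G(2k-1,m)$.
2. Let $k\ge2$, let $X$ be as in (G3) with $w=m$, and let $\ell:\Omega\to[0,1)$ be linear with short coefficients. Then the same holds for $\mathbf 1_X\cdot(g\circ\ell)$ on $\Omega$, with an approximant that vanishes off $X$.

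*Proof.* For $k=1$, discard the terms with $i\ge2$ and use (G2).

Let $k\ge2$. The monomials $u^i$ satisfy the hypothesis with $\Lambda=O(m^{-2})$. By induction there are $U_i\in\mathcal G(2k-3,m)$ with $|U_i(u)-u^i|\lesssim m^{-2(k-1)}$. We take $U_0=1$ and $U_1=u$ exactly.

Split $c_i=c_i^+-c_i^-$ into positive and negative parts, and write $\ell(x)=(a+u)/m$. Both $c_i^\pm(a)$ and $c_i^\pm(a)u$ are piecewise affine in $\ell(x)$, with $m$ pieces. By (G3), their products with $\mathbf 1_X$ form $O(1)$ second-layer units. Feeding these into the networks $U_i^\sharp$ of (G4) computes
$$\mathbf 1_X\sum_i c_i(a)U_i(u)$$
at depth $2k-1$ and size $O(m)$. This proves assertion 2, which contains assertion 1. ∎

For $f\in\mathcal F_d^\beta$, let $P_j$ equal, on each dyadic cube of side $2^{-j}$, the degree-$r$ Taylor polynomial of $f$ at the lower corner of that cube. Put $P_{-1}=0$. Then $\|f-P_j\|_\infty\lesssim2^{-j\beta}$.

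**Proposition 6.** Let $k\ge2$, and let $j_0\ge-1$ satisfy $2^{j_0d}\le M$. There is $F\in\mathcal G(2k-1,M)$ with
$$\sup_\Omega|f-P_{j_0}-F|\lesssim(M\log M)^{-\beta/d}+2^{-j_0}M^{-2k}.$$
The constants do not depend on $j_0$.

*Proof.* Write $N_j=2^j$, and choose $N=N_J$ with $N^d\le M<(2N)^d$. Decompose
$$f-P_{j_0}=\sum_{j_0<j\le J}(P_j-P_{j-1})+(f-P_J).$$
A cube of level $j$ has the form $Q_\nu=(\nu+\Omega)/N_j$, with local coordinate $u=N_jx-\nu$. A *row* is the set of cubes with given $\nu_2,\dots,\nu_d$.

**Step 1: one level.** Put $W=\{1\}\times\{0,\dots,r\}^{d-1}$. The powers $(\omega\cdot u)^i$, with $\omega\in W$ and $i\le r$, span the polynomials of degree at most $r$. Indeed, suppose a functional $\mathcal L$ annihilates them. The homogeneous polynomial $\omega\mapsto\mathcal L((\omega\cdot u)^i)$ vanishes on $W$, hence identically, so $\mathcal L$ annihilates every monomial.

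Consequently, on $Q_\nu$,
$$P_j-P_{j-1}=\sum_{\omega\in W}q_{\nu,\omega}(\omega\cdot u),$$
where the $q_{\nu,\omega}$ are univariate polynomials of degree at most $r$ with coefficients $O(N_j^{-\beta})$. Round these coefficients.

Fix a power of two $K\ge1+r(d-1)$. Let $X$ be the union of the cubes in one row for which $\nu_1$ has a given residue modulo $K$. There are $O(N_j^{d-1})$ such sets, and they partition $\Omega$.

Fix $X$ and $\omega$, and put $\ell(x)=\omega\cdot x/K\in[0,1)$. On $Q_\nu$ we have $KN_j\ell(x)\in\omega\cdot\nu+[0,K)$. Since $\omega_1=1$, these intervals are disjoint for distinct cubes in $X$. We can therefore define a single function $g$ on $[0,1)$ by
$$g(t)=q_{\nu,\omega}(KN_jt-\omega\cdot\nu)\quad\text{if }Q_\nu\subset X\text{ and }KN_jt\in\omega\cdot\nu+[0,K),$$
and $g(t)=0$ otherwise. The contribution of $(X,\omega)$ to $P_j-P_{j-1}$ is $\mathbf 1_X\cdot(g\circ\ell)$.

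Let $m_j=O(M)$ be a power of two with $m_j\ge KN_j$. Lemma 5 applies with $\Lambda\lesssim N_j^{-\beta}(N_j/m_j)^2$. The sets $X$ are disjoint, so their errors do not accumulate. Thus $P_j-P_{j-1}$ is approximated at depth $2k-1$ with
$$\text{size }O(N_j^{d-1}m_j)\qquad\text{and error }O(N_j^{2-\beta}m_j^{-2k}).$$

**Step 2: distributing the weights.** Put $\theta_j=N_j^{-1/(2k)}+N_j/N$, and let $m_j$ be the least power of two that is at least $K\theta_jMN_j^{1-d}$. Since $\theta_jM\ge N_j^d$, we have $m_j\ge KN_j$. Since $\sum_{j=0}^J\theta_j=O(1)$, the total size is $O(M)$.

As $k\ge2$, the error at level $j$ is at most a constant times
$$M^{-2k}N_j^{2kd-\beta+3-2k}\le M^{-2k}N_j^{2kd-\beta-1}.$$
If $\beta\ge2kd$, these errors sum to $O(2^{-j_0}M^{-2k})$. If $\beta<2kd$, their sum is at most a constant times
$$(\log M)\max\{M^{-2k},M^{-(\beta+1)/d}\}\lesssim(M\log M)^{-\beta/d}.$$

**Step 3: the remainder.** We adapt Yarotsky's caching idea [Y]. The functions
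$$R_\nu(u)=N^\beta(f-P_J)((\nu+u)/N)$$
lie in a fixed $C^\beta$ ball. By the Kolmogorov–Tikhomirov theorem [KT], this ball contains a uniform $\delta$-net of cardinality $\exp(O(\delta^{-d/\beta}))$. Choose $\delta\asymp(\log M)^{-\beta/d}$ so that the net has at most $\sqrt N$ elements. Label each cube by an element $\phi$ within $\delta$ of $R_\nu$.

Each $\phi$ is within $\delta$ of a depth-one ReLU network whose size and weights are bounded by $\delta^{-O(1)}$. To see this, approximate its even periodic extension by a Fejér mean of degree $\delta^{-O(1)}$. Then replace each plane wave by a piecewise linear interpolant with $\delta^{-O(1)}$ knots. For large $M$ we have $\delta^{-O(1)}\le\sqrt N$. Scaling and rounding thus give $G_\phi\in\mathcal G(1,\sqrt N)$ with $|G_\phi-N^{-\beta}\phi|\lesssim N^{-\beta}\delta$.

For a row and a label $\phi$, let $X$ be the union of the cubes in that row with that label, and let $w$ be their number. By (G3), the vector $(\mathbf 1_X,\mathbf 1_Xu)$ is given by $d+1$ second-layer units at cost $O(w+1)$. Applying $G_\phi^\sharp$ gives $\mathbf 1_XG_\phi(u)$ at depth three.

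Each row costs $O(N+\sqrt N\sqrt N)$, so the total size is $O(N^d)=O(M)$. The error is $O(N^{-\beta}\delta)=O((M\log M)^{-\beta/d})$. ∎

Taking $j_0=-1$ and $k=\lceil L/2\rceil$ proves the upper bound in Theorem 1.

**Upper bound in Theorem 2(a).** Every $f\in\mathcal E_p^\beta$ is a sum of $O(1)$ functions which, after permuting coordinates and absorbing $\frac12$ into $\gamma$, have the form
$$\mathbf 1_Q\,g\,\mathbf 1[y\ge\gamma(x)],\tag{1}$$
where $Q$ is a dyadic cube of side $2^{-r_0}$.

Let $L=2k$. Proposition 6 gives approximants $\tilde g,\gamma_0\in\mathcal G(2k-1,M)$ of $g$ and $\gamma$. Add one unit with $V=\tilde g$ and $Z=y-\gamma_0-C(1-\mathbf 1_Q)$, where $C$ is a large integer. It computes $\mathbf 1_Q\tilde g\mathbf 1[y\ge\gamma_0]$. Its $L^p$ error is at most a constant times
$$\|g-\tilde g\|_\infty+\|\gamma-\gamma_0\|_\infty^{1/p}\lesssim(M\log M)^{-s/p}+M^{-L}+M^{-L/p}.\qquad∎$$

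## 4. The upper bound for odd depth

The first $2k$ layers will map each small piece of the boundary to a standard quadric. The last layer then treats all pieces at once, using the following lemma.

**Lemma 7.** Fix $n,R\ge1$, and let $q(v)=\sum_{i=1}^n\sigma_iv_i^2$ with $\sigma_i=\pm1$. Let $\mu$ be a probability measure on $[-R,R]^n$, and let $\rho\in[2,M]$ be a power of two. There is $G\in\mathcal G(1,\rho^n\log\rho)$ with
$$\int\!\!\int_{-R}^R\big|\mathbf 1[z\ge q(v)]-G(v,z)\big|^2\,dz\,d\mu(v)\lesssim\rho^{-1}\log^2\rho .$$
The constants do not depend on $\mu$.

*Proof.* Let $H=\mathbf 1_{[0,\infty)}$. Choose a real even Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
$$\Theta(t)=\int_{-\infty}^t\varphi,\qquad\psi(t)=\Theta(2t)-\Theta(t).$$
Then $\|H-\Theta(\rho\,\cdot)\|_{L^2(\mathbb R)}^2\lesssim1/\rho$, so it suffices to approximate $\Theta(\rho(z-q(v)))$. The function $\psi$ is Schwartz, $\hat\psi$ is supported in $1\le|\tau|\le4$, and
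$$\Theta(\rho t)=\Theta(t)+\sum_{\lambda\in\{1,2,4,\dots,\rho/2\}}\psi(\lambda t).$$

**A representation by tangent planes.** Choose a nonnegative $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $[-R-2,R+2]^n$. For $v\in[-R-1,R+1]^n$ and $|t|\ge1$, stationary phase [H, §7.7] gives
$$\int\chi(a)e^{itq(v-a)}\,da=c_{\operatorname{sgn}t}|t|^{-n/2}+O(|t|^{-C}),\qquad c_-=\overline{c_+}\ne0 .$$
The remainder estimate holds for every $C$, and also for every $v$-derivative. This is because, after substituting $b=v-a$, the phase is exactly quadratic and the amplitude is constant near its critical point.

Define a real Schwartz function $\phi$ by $\hat\phi(\tau)=\hat\psi(\tau)|\tau|^{n/2}/c_{\operatorname{sgn}\tau}$. The function $\ell_a(v)=q(v)-q(v-a)$ is affine in $v$. Put
$$I_\lambda(v,z)=\lambda^{n/2}\int\chi(a)\,\phi\big(\lambda(z-\ell_a(v))\big)\,da .$$
Insert the Fourier inversion formula for $\phi$ and use the preceding estimate with $t=\lambda\tau$. This shows that $I_\lambda-\psi(\lambda(z-q(v)))$ is $O(1/\lambda)$ in $C^{n+4}([-R-1,R+1]^{n+1})$. Hence, on this box,
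$$\Theta(\rho(z-q(v)))=I_0+\sum_\lambda I_\lambda,\qquad\|I_0\|_{C^{n+4}}=O(1).$$

**Sampling.** We use Maurey's argument. If $Y$ is a random element of a Hilbert space, some average of $w$ values of $Y$ is within squared distance $\mathbb E\|Y\|^2/w$ of $\mathbb EY$. This follows by computing the variance of an average of independent copies. We work in $L^2(\mu\times dz)$ and take $w=\rho^n$.

We have $\phi(t)=\int\phi'(b)[H(t-b)-H(t)]\,db$. Choose $(a,b)$ with density proportional to $\chi(a)|\phi'(b)|$. Then $I_\lambda=\mathbb EY$, where
$$Y=C\lambda^{n/2}\operatorname{sgn}\phi'(b)\,\big[H(z-\ell_a(v)-b/\lambda)-H(z-\ell_a(v))\big].$$
For each $v$, the bracket is supported on a $z$-interval of length $|b|/\lambda$. Thus $\mathbb E\|Y\|^2\lesssim\lambda^{n-1}$, and the squared sampling error is $O(\lambda^{n-1}\rho^{-n})=O(1/\rho)$.

For $I_0$ we follow Barron and Breiman [Ba, Br]. After a smooth cutoff outside $[-R,R]^{n+1}$, we have $\int(1+|\zeta|^2)|\hat I_0(\zeta)|\,d\zeta=O(1)$. Write each plane wave in the Fourier inversion formula as $\kappa(t)$, where $t=(v,z)\cdot\zeta/|\zeta|$ ranges over a fixed interval $[-T,T]$, and use
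$$\kappa(t)=\kappa(-T)+\kappa'(-T)(t+T)+\int_{-T}^T\kappa''(b)(t-b)_+\,db.$$
This writes $I_0$ as a bounded affine function plus the expectation of a single ReLU term with bounded weights. Its squared sampling error is $O(\rho^{-n})$.

Add the $O(\log\rho)$ approximants. The thresholds $b/\lambda$ can be truncated to a bounded interval without changing anything on $[-R,R]^{n+1}$. Finally round all coefficients, keeping the coefficient of $z$ in each Heaviside unit equal to $1$. Integration in $z$ shows that the rounding error is negligible, uniformly in $\mu$. ∎

**Upper bound in Theorem 2(b).** By part (a) we may assume that $L=2k+1$ with $k\ge2$, and that $s\ge2k$. It suffices to prove
$$E_{L,M}(\mathcal E_2^\beta)_2^2\lesssim\varepsilon:=(M\log M)^{-s}\qquad\text{when }2k\le s<2k+1/n.$$
Indeed, for larger $s$ the class is contained, after enlarging $B$, in the classes with $s$ just below $s_L$. It also suffices to treat a function of the form (1).

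**Step 1: parameters.** Choose $\eta\in(0,1)$ with $(1-\eta)(2k+1/n)>s$. Let $\rho=2^{j_0}$ be the largest power of two with $m:=\rho^n\le M^{1-\eta}$, and put $h=m^{-k}$. Then
$$\varepsilon\le M^{-2k}\le h^2,\qquad h\le1/\rho,\qquad h^2\rho^{-1}\log^2\rho\lesssim\varepsilon.\tag{2}$$

Call the $m$ dyadic cubes of side $1/\rho$ in $[0,1)^n$ *coarse*. Let $P$ be the piecewise Taylor polynomial $P_{j_0}$ of $\gamma$, with rounded coefficients. Proposition 6, together with (2) and $s/2<2k$, gives $\gamma_0,\gamma_1,\tilde g\in\mathcal G(2k-1,M)$ and an integer constant $C_0$ such that
$$|\gamma-\gamma_0|<C_0h^2,\qquad|\gamma-P-\gamma_1|\lesssim\varepsilon,\qquad|g-\tilde g|\lesssim\sqrt\varepsilon .$$

**Step 2: normalizing the boundary.** Put $\bar x=h\lfloor x/h\rfloor$ and $u=(x-\bar x)/h$. The points $x$ and $\bar x$ lie in the same coarse cube, on which all derivatives of $P$ are $O(1)$.

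At the lower corner of each coarse cube, write $\frac12D^2P=A^{\mathsf T}\operatorname{diag}(\sigma)A$ with $A=O(1)$ and $\sigma\in\{\pm1\}^n$. The matrix $A$ may be singular. Round $A$, and regard $A$ and $\sigma$ as functions of $x$ that are constant on coarse cubes. Define
$$\Lambda=P(\bar x)+h\nabla P(\bar x)\cdot u,\qquad v=Au,\qquad z=h^{-2}(y-\Lambda-\gamma_1).$$
With $q_\sigma(v)=\sum_i\sigma_iv_i^2$, Taylor's formula gives $P=\Lambda+h^2q_\sigma(v)+O(h^3+h^2/\rho)$. Therefore
$$y-\gamma(x)=h^2\big(z-q_\sigma(v)\big)+O(\varepsilon).\tag{3}$$
In particular, $\mathbf 1[y\ge\gamma]=\mathbf 1[z\ge q_\sigma(v)]$ outside a set of measure $O(\varepsilon)$.

Let
$$S=\{(x,y)\in\Omega:-C_0h^2\le y-\gamma_0(x)<C_0h^2\}.$$
By (2) and (3), there is a constant $R$ such that $|v|\le R$ everywhere and $|z|\le R$ on $S$. Both $g$ and $\gamma$ are Lipschitz, because $s\ge4$. The part of $S$ above a coarse cube thus has diameter $O(1/\rho)$. So there is a bounded function $\bar g(x)$, constant on coarse cubes and with short values, such that $|g-\bar g|\lesssim1/\rho$ on $S$.

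Let $\mu$ be the distribution of $v(x)$ for uniform $x$. Take $G_\sigma$ from Lemma 7 for each of the $2^n$ sign vectors, and define
$$F=\mathbf 1_Q\,\tilde g\,\mathbf 1[y-\gamma_0\ge C_0h^2]+\mathbf 1_Q\mathbf 1_S\,\bar g\,G_{\sigma(x)}(v,z).\tag{4}$$
Outside $S$, this differs from (1) by $O(\sqrt\varepsilon)$. Inside $S$ we use (3), Lemma 7 and $dy=h^2dz$. The total squared error is
$$O\big(\varepsilon+h^2\rho^{-2}+h^2\rho^{-1}\log^2\rho\big)=O(\varepsilon).$$

**Step 3: $F\in\mathcal G(2k+1,M)$.** Call a $\{0,1\}$-valued function in $\mathcal G(2k-1,m)$ a *bit*. By (G1) and (G3), $\mathbf 1_Q$ and the indicator of any union of coarse cubes are bits. By binary expansion, a function with short values that is constant on coarse cubes is a linear combination of $O(\log M)$ bits, with short coefficients.

By (G1) and (G2), the fractional part $\{m^jx_i\}$ lies in $\mathcal G(2j-1,m)$. In particular, $u_i\in\mathcal G(2k-1,m)$. Each binary digit of $\bar x_i$ is a step function, with $m$ steps, of $\{m^{j-1}x_i\}$ for some $1\le j\le k$. These digits are therefore bits as well.

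Expand the coefficients of $P$, the entries of $A$ and the coordinates of $\bar x$ in bits. Then $\Lambda$ and each $v_i$ become linear combinations, with short coefficients, of $(\log M)^{O(1)}$ products
$$b_1\cdots b_t\,w=w\,\mathbf 1[b_1+\dots+b_t-t\ge0].$$
Here $t=O(1)$, the $b_i$ are bits, and $w\in\{1,u_1,\dots,u_n\}$. Each product is one unit in layer $2k$ and costs $O(m)$, including its subnetworks.

For each sign vector $\sigma$, also expand $\bar g\,\mathbf 1[\sigma(x)=\sigma]=\sum_ic_{\sigma,i}b_{\sigma,i}$ in $O(\log M)$ bits, and copy these bits to layer $2k$. Add $O(1)$ further units to that layer, at cost $O(M)$. They compute $y$, $\gamma_1$, $\mathbf 1_Q$, the first summand of (4), and two Heaviside functions whose difference is $\mathbf 1_S$.

Layer $2k$ now has $(\log M)^{O(1)}$ units, and $v$, $z$ and $\mathbf 1_S$ are affine functions of them. Write $G_\sigma$ as a sum of terms $V\mathbf 1[Z\ge0]$. For each term and each $i$, place in layer $2k+1$ the unit
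$$V(v,z)\,\mathbf 1\big[Z(v,z)-\Gamma\,(3-\mathbf 1_Q-\mathbf 1_S-b_{\sigma,i})\ge0\big],$$
where $\Gamma$ is a short integer exceeding every $\sup_\Omega|Z(v,z)|$. The sum of these units, with coefficients $c_{\sigma,i}$, is the second summand of (4). An identity unit carries the first summand.

The total size is $O(M)+m(\log M)^{O(1)}=O(M)$. ∎

## 5. Lower bounds

From now on, networks are ReLU networks with arbitrary real weights, and $L\ge1$.

### 5.1 The capacity term

We use the shifted-grid argument of [Si]. A fixed ReLU architecture with $w$ parameters and bounded depth has VC-dimension $O(w\log w)$ [BHLM]. After unused units are deleted, $\Sigma_{L,3M}$ is covered by $2^{O(M\log M)}$ architectures with $O(M)$ parameters.

By Sauer's lemma, there is $D\asymp M\log M$ such that the functions $\mathbf 1[F>0]$, $F\in\Sigma_{L,3M}$, produce at most $2^D(eT/D)^D$ patterns on any $T\ge D$ points. This is less than $e^{T/8}$ once $T/D$ exceeds a constant. By Hoeffding's inequality, a Hamming ball of radius $T/4$ has at most $2^Te^{-T/8}$ elements. So some pattern $\tau\in\{0,1\}^T$ differs from every network pattern in more than $T/4$ places.

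Apply this to the points $\nu/N$, $\nu\in\{0,\dots,N-1\}^d$, with $T=N^d\asymp M\log M$. Let $\psi\in C_c^\infty((0,1)^d)$ equal $1$ on a cube $U$. For a small constant $c$,
$$f_\tau(x)=cN^{-\beta}\sum_\nu(2\tau_\nu-1)\psi(Nx-\nu)\in\mathcal F_d^\beta .$$
Let $F\in\Sigma_{L,M}$. Translates of $F$, plus constants, lie in $\Sigma_{L,3M}$. Thus, for each $u\in U$, we have $|f_\tau-F|\ge cN^{-\beta}$ at more than a quarter of the points $(\nu+u)/N$. Integrating over $u$ gives
$$\|f_\tau-F\|_p\gtrsim(M\log M)^{-\beta/d}.$$

For $\mathcal E_p^\beta$, use the $T=N^n\asymp M\log M$ points $(\nu/N,\frac12)$. Construct $f_\tau$ in $n$ variables and take $f=B\,\mathbf 1[y\ge\frac12-f_\tau(x)]$. For $u\in U$ and $|t|<cN^{-\beta}$, we have $f((\nu+u)/N,\frac12+t)=B\tau_\nu$. Comparison with the translates of $F-B/2$ shows that $|f-F|\ge B/2$ at more than a quarter of these points. Integrating over $u$ and $t$ gives
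$$\|f-F\|_p^p\gtrsim N^{-\beta}\asymp(M\log M)^{-s}.$$

### 5.2 Counting pieces

The following lemma is a version of the piece count of [GKNV] for activation patterns along parabolas.

**Lemma 8.** Restrict a network with at most $M$ nonzero weights to a polynomial curve of degree at most two. Outside a set of $O(M^{\lceil \ell/2\rceil})$ parameter values, the signs in $\{-,0,+\}$ of all preactivations in layers $1,\dots,\ell$ are locally constant.

*Proof.* We assign to each unit $v$ a finite set $T_v$, such that on each complementary interval its preactivation is a polynomial of degree at most two and of constant sign. Start with the union of the sets $T_u$ over the units $u$ joined to $v$ by a nonzero weight. On each complementary interval where the preactivation is not identically zero, add its zeros. Then
$$|T_v|\le3\Big|\bigcup_{u\to v}T_u\Big|+2,$$
and $T_v$ is empty if $v$ has no nonzero incoming weight.

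Let $b_\ell$ be the cardinality of the union of all $T_v$ in layers at most $\ell$. Then $b_0=0$ and $b_1\le2M$. Each unit $u$ in layer $\ell$ satisfies $|T_u|\le3b_{\ell-1}+2$. Summing over the at most $M$ edges entering layer $\ell+1$ gives
$$b_{\ell+1}\le b_\ell+M(9b_{\ell-1}+8).$$
The claim follows by induction. ∎

On each line parallel to the $x_1$-axis, $F\in\Sigma_{L,M}$ therefore has at most $\Pi=O(M^{\lceil L/2\rceil})$ breakpoints. Divide $[0,1]$ into $2\Pi$ equal intervals. On at least half of them $F$ is affine, and scaling gives $\int|cx_1^2-F|^p\gtrsim\Pi^{-2p-1}$ on each of these. Hence
$$\|cx_1^2-F\|_p\gtrsim M^{-2\lceil L/2\rceil}.$$
For small $c$ we have $cx_1^2\in\mathcal F_d^\beta$, so Theorem 1 is proved.

The same argument applies to $cx_1^2\,\mathbf 1[y\ge\frac12]\in\mathcal E_p^\beta$. Together with §5.1, it proves the lower bound in Theorem 2(a) for $p\le1$.

### 5.3 Rescaling a curved discontinuity

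Let $f(x,y)=\mathbf 1[y\ge\frac12+\kappa|x|^2]$, where $\kappa>0$ is so small that $\kappa d<\frac12$ and $Bf\in\mathcal E_p^\beta$. Put $f_0(u,z)=\mathbf 1[z\ge|u|^2]$ on $\mathbb R^n\times\mathbb R$.

The convex hull of
$$\mathcal V=\{(0,-\tfrac12)\}\cup\{(\pm e_i,\tfrac12):1\le i\le n\}$$
contains an open ball $B_0$ centered at the origin, of radius less than $\frac12$.

**Lemma 9.** Let $L\in\{2k,2k+1\}$ and $F\in\Sigma_{L,M}$. Then
$$\|f-F\|_p^p\gtrsim M^{-2k}\inf_G\|f_0-G\|_{L^p(B_0)}^p .$$
For $L=2k$, the infimum is over affine functions. For $L=2k+1$, it is over sums of $M$ continuous ridge functions, that is, functions of one linear form.

*Proof.* Let the positive integer $\Pi=O(M^k)$ be the bound from Lemma 8 for the first $2k$ layers. Put $h=1/(6n\Pi+1)$ and
$$\Gamma(x)=\big(x,\tfrac12+\kappa|x|^2-\tfrac12\kappa h^2\big).$$
Call $a\in h\{1,\dots,6n\Pi\}^n$ *good* if $\Gamma(a)$ and all $\Gamma(a\pm he_i)$ have the same sign pattern in those layers.

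The map $\Gamma$ sends each grid line to a parabola. Each of the at most $\Pi$ exceptional points on that line belongs to at most three segments $[a-he_i,a+he_i]$. Each direction therefore excludes at most a fraction $1/(2n)$ of the grid points, and at least half of them are good.

Define the affine map
$$T_a(u,z)=\big(a+hu,\ \tfrac12+\kappa(|a|^2+2h\,a\cdot u+h^2z)\big).$$
Its Jacobian is $\kappa h^{n+2}$, and $f\circ T_a=f_0$. It maps $\mathcal V$ onto the points $\Gamma(a)$, $\Gamma(a\pm he_i)$. The sets $T_aB_0$ lie in the unit cube, and they are disjoint because $|u|<\frac12$ on $B_0$.

The inputs with a given sign pattern in the first $2k$ layers form a convex set, on which those layers act affinely. For good $a$, one such set contains $T_aB_0$. Hence $F\circ T_a$ has the stated form on $B_0$. Summing the errors over the $\gtrsim h^{-n}$ good points proves the lemma, since $h^2\gtrsim M^{-2k}$. ∎

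The function $f_0$ has positive $L^p(B_0)$ distance from the finite-dimensional space of affine functions. For even $L$ we obtain $\|f-F\|_p\gtrsim M^{-L/p}$, which completes Theorem 2(a). For odd $L$ we need one more lemma.

### 5.4 A local lower bound for ridge functions

Related bounds for radial functions on a concentric ball are due to Oskolkov [O] and to Konovalov, Leviatan and Maiorov [KLM]. We borrow from that theory the use of a squared polynomial vanishing in the ridge directions. Here only a small piece of the surface is visible, so we need a localized argument.

**Lemma 10.** If $G$ is a sum of $M$ continuous ridge functions on $\mathbb R^{n+1}$, then
$$\|f_0-G\|_{L^2(B_0)}^2\gtrsim M^{-1/n}.$$

*Proof.* Let $\omega_1,\dots,\omega_M$ be the unit ridge directions, and let $3\delta$ be the radius of $B_0$. We fix a small $\epsilon\in(0,1)$ at the end. Constants $C$ are independent of $\epsilon$ and $M$.

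Let $N$ be the least integer with
$$D:=\binom{N+n}{n}\ge M\epsilon^{-2n-2},$$
and put $\lambda=N\epsilon^{-2}$. For fixed $\epsilon$, we have $\lambda\asymp M^{1/n}$.

**Step 1: a test function.** Let
$$\Psi(u,z)=\chi(u)\,\phi\big(\lambda(z-|u|^2)\big),$$
where $\chi,\phi\ge0$ are fixed nonzero smooth bumps, $\chi$ is supported close to $0$, and $\phi$ is supported in $(-1,1)$. For small $\epsilon$, we have $1/\lambda<\delta$, and $\Psi$ is supported in the ball of radius $\delta$. Also $\|\Psi\|_2^2\le C/\lambda$ and $\|\nabla\Psi\|_2^2\le C\lambda$.

With $\zeta=(\xi,\tau)$,
$$\hat\Psi(\zeta)=\lambda^{-1}\hat\phi(\tau/\lambda)\,I(\xi,\tau),\qquad I(\xi,\tau)=\int\chi(u)e^{-i\tau|u|^2-i\xi\cdot u}\,du .$$
By Plancherel's theorem, $\int|I|^2d\xi=C$. Moreover $|I|\le C|\tau|^{-n/2}$, because $I$ is the convolution of $\hat\chi\in L^1$ with a function of constant modulus $C|\tau|^{-n/2}$.

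Put $Y=\{|\tau|\ge\epsilon\lambda,\ |\zeta|\le\lambda/\epsilon\}$. The Plancherel identity controls the region $|\tau|<\epsilon\lambda$, and the gradient bound controls $|\zeta|>\lambda/\epsilon$. We obtain
$$\int_{Y^c}|\hat\Psi|^2\le C\epsilon/\lambda,\qquad|\hat\Psi|^2\le C\epsilon^{-n}\lambda^{-n-2}\ \text{ on }Y.\tag{5}$$

**Step 2: a multiplier that removes the ridge directions.** The real homogeneous polynomials of degree $N$ form a rotation-invariant subspace of $L^2(\mathbb S^n)$ of dimension $D$. Use normalized surface measure, and choose an orthonormal basis $S_1,\dots,S_D$ whose first $D-M$ elements vanish at all $\omega_i$. Rotation invariance gives $\sum_jS_j^2=D$ on the sphere. Thus
$$W=D^{-1}\sum_{j\le D-M}S_j^2$$
is homogeneous of degree $2N$ and vanishes on the lines $\mathbb R\omega_i$. On the sphere, $0\le W\le1$, and $1-W$ has mean $M/D$.

Define
$$b(t)=\Big(\frac{\sin(\delta t/(4N))}{\delta t/(4N)}\Big)^2,\qquad q(t)=\sum_{j=0}^N\binom{2N}{j}b(t)^j(1-b(t))^{2N-j}.$$
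The function $q$ is even and entire, vanishes to order at least $2N$ at $0$, and satisfies $|q(t)|\le C_Ne^{\delta|\operatorname{Im}t|}$. For real $t$ we have $0\le q\le1$, and Markov's inequality for the binomial distribution gives $1-q\le2b$. In particular, $1-q(|\zeta|)\le C\epsilon^2$ on $Y$.

Set
$$m(\zeta)=W(\zeta)\,\frac{q(|\zeta|)}{|\zeta|^{2N}}=W(\zeta/|\zeta|)\,q(|\zeta|).$$
This is real and even. Since $q(t)/t^{2N}$ is even and entire, $m$ extends to an entire function on $\mathbb C^{n+1}$. The inequality $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$ bounds the extension by a polynomial in $|\zeta|$ times $e^{\delta|\operatorname{Im}\zeta|}$. By the Paley–Wiener–Schwartz theorem [H, Theorem 7.3.1], $m$ is the Fourier transform of a distribution supported in the closed ball of radius $\delta$.

Let $\tilde\Psi$ have Fourier transform $m\hat\Psi$. It is real, smooth and supported in the closed ball of radius $2\delta$. Its Fourier transform vanishes on each line $\mathbb R\omega_i$, so its integral over every hyperplane perpendicular to $\omega_i$ is zero. Thus $\tilde\Psi$ is orthogonal to all continuous ridge functions with these directions.

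For real $\zeta$ we have $0\le m\le1$ and
$$(1-m)^2\le\big(1-W(\zeta/|\zeta|)\big)+\big(1-q(|\zeta|)\big).$$
Using (5) and polar coordinates,
$$\|\Psi-\tilde\Psi\|_2^2\le\frac{C\epsilon}\lambda+C\epsilon^{-n}\lambda^{-n-2}\Big(\frac\lambda\epsilon\Big)^{n+1}\frac MD+\frac{C\epsilon^2}\lambda\le\frac{C\epsilon}{\lambda}.\tag{6}$$

**Step 3: duality.** Put $f_1=f_0\mathbf 1_{B_0}$, and write $\Delta F(u,z)=F(u,z+1/\lambda)-F(u,z-1/\lambda)$. Since $f_1$ is the indicator of a bounded convex set, $\|\Delta f_1\|_2^2\le C/\lambda$. On the support of $\Psi$ we have $\Delta f_1=1$, so $\langle\Delta f_1,\Psi\rangle=c_0/\lambda$ with $c_0=\int\chi\int\phi>0$.

The function $\Delta G$ is again a sum of ridge functions with directions $\omega_i$. By (6),
$$\langle\Delta(f_1-G),\tilde\Psi\rangle=\langle\Delta f_1,\tilde\Psi\rangle\ge\frac{c_0-C\sqrt\epsilon}{\lambda}\ge\frac{c_0}{2\lambda},$$
once $\epsilon$ is fixed small enough. The left side involves only values of $f_1-G$ in $B_0$. It is therefore at most
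$$2\|f_0-G\|_{L^2(B_0)}\|\tilde\Psi\|_2\le C\lambda^{-1/2}\|f_0-G\|_{L^2(B_0)}.$$
Hence $\|f_0-G\|_{L^2(B_0)}^2\gtrsim1/\lambda\asymp M^{-1/n}$. ∎

For $L=2k+1$, Lemmas 9 and 10 give
$$E_{L,M}(\mathcal E_2^\beta)_2^2\gtrsim M^{-2k-1/n}=M^{-s_L}.$$
Together with §5.1 and the even case, this completes the proof of Theorem 2. ∎
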